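\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{axiom}{Axiom}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\textbf{\textit{#1}}}

\title{Dual-System Thinking with Noisy Deliberation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{MV} characterize stochastic choice that mixes a Luce rule with the maximization of a strict preference. We drop the assumption that deliberation is deterministic and characterize, on the same limited domains, all positive mixtures of two rules that obey Luce's Choice Axiom. This class contains their model, its version with indifference, and every mixture of two logits. Menus of up to four options identify the model without any genericity assumption. We then let the intuitive system consist of $K$ Luce types. With enough options, the preference and the cognitive weight are identified for every $K$, while the types are identified if and only if $K\le 5$. In particular, choices from all menus fail to identify mixtures of six logits, however many options there are.
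\end{abstract}

\section{Introduction}

Dual-process theories attribute choice to two systems, one quick and intuitive (System 1) and the other slow and deliberate (System 2); see \citet{Kahneman}. \citet{MV}, henceforth MV, turn this account into a model of stochastic choice. In their Dual-System Thinking (DST) model, System 1 follows a Luce rule, System 2 maximizes a strict preference, and System 2 is in charge with probability $\alpha$. Their main theorem characterizes DST by five axioms.

That theorem relies on System 2 never randomizing. An option that is not the best in its menu is then chosen by System 1 alone, and the key axioms concern such options. If deliberation is subject to logit errors, however small, there are no options of this kind. The model becomes a mixture of two Luce rules, for which we know of no characterization in terms of the mixture alone.

We study both cases, and everything in between, through the model
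\[
\rho(x,S)=(1-\alpha)\underbrace{P(x,S)}_{\text{System 1}}+\;\alpha\underbrace{Q(x,S)}_{\text{System 2}},
\]
where $\rho$ is positive and each system is required only to satisfy the Choice Axiom of \citet{Luce}. We call it noisy DST. Our analysis starts from the observation that each violation of the Choice Axiom by $\rho$ is a covariance, and hence a product of two values of an index of conflict between the systems. We obtain three sets of results.

First, we characterize noisy DST on every domain that MV allow (Theorem \ref{thm:char}). The axioms are positivity, the product form just described, a monotonicity condition, and a proportionality condition on three-option menus. They are stated in terms of an auxiliary index. Under a nondegeneracy condition that every DST satisfies, and with data on five-option menus, we write the index explicitly in terms of choice probabilities and show that the proportionality condition is redundant (Theorem \ref{thm:revealed}). A menu-independent cognitive weight is then a consequence of the other axioms.

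Second, menus with at most four options identify $\alpha$, $P$ and $Q$, up to the labels of the systems, unless $\rho$ is a Luce rule (Proposition \ref{prop:unique}). For two positive systems, uniqueness is due to \citet{ZX}. We extend it to systems with zero probabilities and give closed-form expressions.

Third, we determine how much heterogeneity identification can withstand. Let System 1 be a mixture of $K$ Luce types. It is known that at least $2K$ options are needed to identify the types, and one might expect a sufficiently large number to be enough. Theorem \ref{thm:types} shows that this is true if and only if $K\le 5$. The deliberate preference and the cognitive weight, in contrast, are identified for every $K$ once there are enough options.

Section \ref{sec:model} presents the model, its identification and its characterization. Section \ref{sec:types} treats heterogeneous types. Section \ref{sec:lit} discusses related work, and Section \ref{sec:conclusion} concludes. Proofs are in the appendix.

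\section{Model}\label{sec:model}

Let $X$ be a finite set of at least three options. The analyst observes choices from a collection $\D$ of nonempty subsets of $X$, called menus. As in MV, $\D$ contains every three-option menu and every nonempty subset of each of its members. We call $\D$ \emph{$m$-rich} if $|X|\ge m$ and $\D$ contains every menu with $m$ options. A random choice function (RCF) $\rho$ assigns a probability distribution $\rho(\cdot,S)$ on $S$ to each $S\in\D$. It is \emph{positive} if $\rho(x,S)>0$ for all $x\in S\in\D$. We write $xy$ for $\{x,y\}$, $xyz$ for $\{x,y,z\}$, and so on. Functions of options are extended to sets by summation, as in $\rho(A,S)=\sum_{x\in A}\rho(x,S)$ and $v(A)=\sum_{x\in A}v(x)$.

\begin{definition}
An RCF $\sigma$ is a \emph{Luce system} if there are a weak order $\succsim$ on $X$ and weights $v\colon X\to\mathbb{R}_{++}$ such that $\sigma(\cdot,S)$ is proportional to $v$ on the $\succsim$-maximal options of $S$ and is zero on the others.
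\end{definition}

Luce systems are exactly the RCFs that satisfy the Choice Axiom,
\begin{equation}\label{eq:CA}
\sigma(x,S)=\sigma(x,T)\,\sigma(T,S)\qquad\text{for all }x\in T\subseteq S\in\D
\end{equation}
(see \citealp{CV}, and Lemma \ref{lem:CA}). A linear order gives preference maximization. Total indifference gives a \emph{Luce rule}, $\sigma(x,S)=v(x)/v(S)$.

\begin{definition}
An RCF $\rho$ has a \emph{noisy DST (n-DST) representation} $(\alpha,P,Q)$ if $\rho$ is positive and $\rho=(1-\alpha)P+\alpha Q$, where $\alpha\in(0,1)$ and $P,Q$ are Luce systems.
\end{definition}

Positivity is automatic when $P$ is a Luce rule. In that case we obtain DST if $Q$ maximizes a linear order, and a mixture of two logits if $Q$ is also a Luce rule. We also obtain the version of DST with indifference that MV use for the red bus/blue bus example, which their characterization does not cover.

The representations $(\alpha,P,Q)$ and $(1-\alpha,Q,P)$ differ only in their labels. Apart from this, the representation is unique.

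\begin{prop}\label{prop:unique}
Suppose $\D$ is $4$-rich and $\rho$ has an n-DST representation. If $\rho$ is a Luce rule, then $P=Q=\rho$ in every representation. Otherwise $(\alpha,P,Q)$ is unique up to relabeling.
\end{prop}

The number four cannot be lowered, because menus of at most three options do not identify mixtures of two Luce rules \citep[Corollary 1]{ZX}.

\subsection{Identification}\label{sec:id}

For $A\subseteq T\subseteq S\in\D$, define the observable \emph{context effect}
\[
C(A,T,S)=\rho(A,S)-\rho(A,T)\rho(T,S).
\]
It is the amount by which $\rho$ violates the Choice Axiom. Given a representation, put
\begin{equation}\label{eq:h}
h=\sqrt{\alpha(1-\alpha)}\,(Q-P),\qquad \lambda=\sqrt{\frac{1-\alpha}{\alpha}},\qquad \kappa=\lambda-\frac1\lambda .
\end{equation}
Then $P=\rho-h/\lambda$ and $Q=\rho+\lambda h$. Since both systems satisfy \eqref{eq:CA}, the context effect is the covariance, across systems, between the probability of $A$ in $T$ and that of $T$ in $S$:
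\begin{equation}\label{eq:cov}
C(A,T,S)=h(A,T)\,h(T,S).
\end{equation}
The corresponding third-moment identity involves
\[
J(A,T,S)=h(A,S)-\rho(A,T)h(T,S)-h(A,T)\rho(T,S)
\]
and reads $J=\kappa C$; see \eqref{eq:R} in the appendix.

\smallskip\noindent\textbf{Identifying the conflict.}
Call distinct options $(x,y,z,t)$ a \emph{pivot} if $C(x,xy,xyz)$, $C(x,xy,xyt)$ and $C(x,xy,S)$ are all nonzero, where $S=xyzt$. For a pivot, define
\begin{equation}\label{eq:V}
V=C(x,xy,S)\left[\frac{C(xy,xyz,S)}{C(x,xy,xyz)}+\frac{C(xy,xyt,S)}{C(x,xy,xyt)}\right]^{-1}.
\end{equation}
Let $a=h(x,xy)$. By \eqref{eq:cov}, the two ratios equal $h(xyz,S)/a$ and $h(xyt,S)/a$. Since $h(S,S)=0$, they add up to $h(xy,S)/a$, which is nonzero. As $C(x,xy,S)=a\,h(xy,S)$, we obtain $V=a^2$. Relabeling changes the sign of $h$, so we may take $a=\sqrt V$. Then $h(xy,S')=C(x,xy,S')/a$ is known for every menu $S'\supseteq xy$.

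\smallskip\noindent\textbf{Identifying the cognitive weight.}
At least one ratio in \eqref{eq:V} is nonzero, say the first. Then $h(xyz,S)$ is known and nonzero, which gives $h(x,xyz)=C(x,xyz,S)/h(xyz,S)$. All terms of $J(x,xy,xyz)$ are now known, and
\[
\kappa=\frac{J(x,xy,xyz)}{C(x,xy,xyz)},\qquad \lambda=\frac{\kappa+\sqrt{\kappa^2+4}}{2},\qquad \alpha=\frac1{1+\lambda^2}.
\]
This determines both systems on $xy$, together with $P(xy,S')$ and $Q(xy,S')$ for all menus $S'\supseteq xy$. If $P$ is a Luce rule with weights $w$, then $w(s)/w(xy)=1/P(xy,xys)-1$ for every other option $s$, and $Q$ follows by subtraction. The appendix treats general $P$. It also shows that, when $\D$ is $4$-rich and $|X|\ge5$, every n-DST other than a Luce rule has a pivot.

\subsection{Behavioral Characterization}\label{sec:char}

We now start from an arbitrary RCF. Our first axiom is also the first axiom of MV.

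\begin{axiom}[Positivity]\label{ax:pos}
$\rho$ is positive.
\end{axiom}

A \emph{conflict index} is a real function $h(x,S)$, defined for $x\in S\in\D$, such that $h(S,S)=0$ for every menu. No other structure is assumed, so an index has as many free values as an RCF. We call $\delta(x,S)=h(x,S)/\rho(x,S)$ the \emph{tilt} of $x$ in $S$, and define $J$ as above. In a representation, $\alpha+\sqrt{\alpha(1-\alpha)}\,\delta(x,S)$ is the probability that System 2 was in charge, given that $x$ was chosen from $S$. The next three axioms refer to one common index.

\begin{axiom}[Separable Context Effects]\label{ax:sep}
$C(x,T,S)=h(x,T)\,h(T,S)$ for all $x\in T\subseteq S\in\D$.
\end{axiom}

The effect of enlarging a menu from $T$ to $S$ is thus the product of a term that ignores $S$ and a term that ignores $x$, and the same index supplies both. For $T=S\setminus y$, the axiom reads
\[
\frac{\rho(x,S\setminus y)-\rho(x,S)}{\rho(x,S\setminus y)}=\big[1+\delta(x,S\setminus y)\,\delta(y,S)\big]\rho(y,S).
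\]
An option gains disproportionately from the removal of a competitor that tilts the same way. In DST, every option other than the best has tilt $-\sqrt{\alpha/(1-\alpha)}$. For two such options the bracket equals $1/(1-\alpha)$, and we recover MV's Constant Proportional Gain axiom.

The next axiom says that when the options in $T$ tilt one way as a group within a larger menu, the enlargement moves each of them in that direction.

\begin{axiom}[Monotone Tilt]\label{ax:mon}
Let $x\in T\subseteq S\in\D$. If $h(T,S)\ge0$, then $\delta(x,S)\ge\delta(x,T)$. If $h(T,S)\le0$, then $\delta(x,S)\le\delta(x,T)$.
\end{axiom}

The fourth axiom restricts only binary and three-option menus.

\begin{axiom}[Constant Skew]\label{ax:skew}
There is a constant $\kappa$ such that $J(x,xy,xyz)=\kappa\,C(x,xy,xyz)$ for all distinct $x,y,z$.
\end{axiom}

\begin{theorem}\label{thm:char}
An RCF has an n-DST representation if and only if it satisfies Axiom \ref{ax:pos} and admits a conflict index satisfying Axioms \ref{ax:sep}--\ref{ax:skew}. In that case $P=\rho-h/\lambda$, $Q=\rho+\lambda h$ and $\alpha=1/(1+\lambda^2)$ form a representation, where $\lambda>0$ solves $\lambda-1/\lambda=\kappa$.
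\end{theorem}

Since $P=\rho(1-\delta/\lambda)$ and $Q=\rho(1+\lambda\delta)$, tilts lie in $[-1/\lambda,\lambda]$. The representation is a DST exactly when $Q$ is deterministic and $P$ is positive on binary menus. This identifies the model of MV as a boundary case.

\begin{corollary}
An RCF has a DST representation if and only if it satisfies Axioms \ref{ax:pos}--\ref{ax:skew} with an index for which, in every binary menu, the smaller tilt equals $-1/\lambda$ and the larger tilt is less than $\lambda$.
\end{corollary}

\noindent\textbf{The revealed index.}
With slightly richer data, the index can be read off the choice probabilities and Axiom \ref{ax:skew} can be discarded. Call $\rho$ \emph{nondegenerate} if $C(x,xy,xyz)\ne0$ for all distinct $x,y,z$; that is, a third option always changes the odds between two others. By \eqref{eq:cov}, every DST is nondegenerate, and so is almost every mixture of two Luce rules. Say that $y$ is \emph{between} $x$ and $z$ if $C(x,xy,xyz)>0$ and $C(z,yz,xyz)>0$. These are two of the three signs from which MV infer a preference.

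\begin{axiom}[Revealed Conflict]\label{ax:rev}
There is a linear order $\rhd$ such that $y$ is between $x$ and $z$ whenever $x\rhd y\rhd z$. Moreover, every pair $(x,y)$ extends to a pivot for which $V$ in \eqref{eq:V} is well defined and positive.
\end{axiom}

At most one member of a triple is between the other two, so $\rhd$ is unique up to reversal. Define the \emph{revealed index} $h_R$ as follows. It vanishes on singletons. For $x\rhd y$, take a pivot as in Axiom \ref{ax:rev} and put $h_R(x,xy)=\sqrt V=-h_R(y,xy)$. For $x\in S$ with $|S|\ge3$, take distinct $y,z\in S\setminus x$ and put
\begin{equation}\label{eq:hR}
h_R(x,S)=\frac12\left[\frac{C(x,xy,S)}{h_R(x,xy)}+\frac{C(x,xz,S)}{h_R(x,xz)}-\frac{C(y,yz,S)}{h_R(y,yz)}\right].
\end{equation}
The following theorem holds however these selections are made.

\begin{theorem}\label{thm:revealed}
Suppose $\D$ is $5$-rich and $\rho$ is positive and nondegenerate.
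\begin{itemize}
\item[(i)] Every conflict index that satisfies Axioms \ref{ax:sep} and \ref{ax:mon} satisfies Axiom \ref{ax:skew}.
\item[(ii)] $\rho$ has an n-DST representation if and only if it satisfies Axiom \ref{ax:rev} and $h_R$ is a conflict index satisfying Axioms \ref{ax:sep} and \ref{ax:mon}.
\end{itemize}
\end{theorem}

Part (ii) is a direct test with no unknown function or constant. Without nondegeneracy, Axiom \ref{ax:skew} is needed even when all menus are observed.

\begin{example}
Let $|X|\ge5$, fix $a,b\in X$, and let $d(a)=1/4$, $d(b)=-1/4$, and $d=0$ elsewhere. For $\lambda\in\{1,2\}$, let $(\rho_\lambda,h_\lambda)$ be generated by $\alpha=1/(1+\lambda^2)$ and the Luce rules with weights $1-d/\lambda$ and $1+\lambda d$. On a menu $S$ containing both or neither of $a$ and $b$, $\rho_\lambda$ is uniform and $h_\lambda=d/|S|$, for either value of $\lambda$. Let $(\rho,h)$ equal $(\rho_2,h_2)$ on menus that contain $b$ but not $a$, and $(\rho_1,h_1)$ on all others. Any two nested menus are described by a single $\lambda$, so Axioms \ref{ax:pos}--\ref{ax:mon} hold. By Proposition \ref{prop:unique}, however, the subsets of $X\setminus b$ force $\alpha=1/2$, while those of $X\setminus a$ force $\alpha\in\{1/5,4/5\}$. Hence $\rho$ has no representation.
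\end{example}

\section{DST with Heterogeneous Intuition}\label{sec:types}

We now ask whether uniqueness survives when more than two rules are mixed. In this section all nonempty subsets of $X$ are observed.

\begin{definition}
An RCF $\rho$ has a \emph{$K$-type DST representation} if
\[
\rho(x,S)=\alpha\,\one(x\text{ is $\succ$-best in }S)+(1-\alpha)\sum_{k=1}^K\eta_k\frac{w_k(x)}{w_k(S)}
\]
for some $\alpha\in[0,1)$, linear order $\succ$, probability vector $(\eta_1,\dots,\eta_K)$, and positive weights $w_k$. The \emph{type distribution} assigns mass $\eta_k$ to the Luce rule with weights $w_k$.
\end{definition}

This is the aggregate behavior of $K$ DST agents who share a preference but differ in their cognitive and Luce weights, as the customers in MV's list-design application do. For $\alpha=0$ it is a mixed logit with at most $K$ types.

\begin{theorem}\label{thm:types}
Among $K$-type DST representations, the following hold.
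\begin{itemize}
\item[(i)] If $|X|\ge8K^2$, then $\rho$ determines $\alpha$, and it determines $\succ$ when $\alpha>0$.
\item[(ii)] If $|X|\ge8K^2$ and $K\le5$, then $\rho$ also determines the type distribution.
\item[(iii)] If $K\ge6$, then for every $X$, $\alpha$ and $\succ$ there are two distinct type distributions that induce the same $\rho$.
\end{itemize}
\end{theorem}

The next example proves part (iii).

\begin{example}\label{ex:six}
Fix $a,b\in X$ and give every other option weight $1$ in every type. A type is then a pair $(w(a),w(b))$, and distinct pairs are distinct Luce rules because $|X|\ge3$. Consider two populations:
\[
\begin{array}{ll}
\text{I:}&(1,3),\ (3,1),\ (2,3),\ (3,2),\ (2,4),\ (4,2),\ \text{each with mass }1/6;\\[3pt]
\text{II:}&(2,2),\ (3,3),\ \text{each with mass }1/3,\ \text{and }(1,4),\ (4,1),\ \text{each with mass }1/6.
\end{array}
\]
In both, each of $w(a)$ and $w(b)$ takes the values $1,2,3,4$ with probabilities $\frac16,\frac13,\frac13,\frac16$. The populations therefore agree on every menu that contains at most one of $a$ and $b$. In both, $w(a)+w(b)$ is uniform on $\{4,5,6\}$, and each summand has conditional mean equal to half of the sum. They therefore also agree on every menu that contains $a$ and $b$.
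\end{example}

So even the number of types is not identified. The proof of part (ii) shows that, with many options, every failure of identification contains a cancellation of this kind, and that every such cancellation needs six types on one side. Part (i) shows that these failures do not affect the deliberate preference, which is the object relevant for welfare.

\section{Literature Review}\label{sec:lit}

Our results relate to three lines of work: characterizations of two-component models, identification of two-logit mixtures, and identification with many types.

Regarding characterizations, MV treat one positive and one deterministic system, and \citet{MM} treat two deterministic systems. The latter model violates positivity and lies outside our class. \citet{Suleymanov} characterizes mixtures of two Luce rules when one component is observed alongside the mixture. His decomposition of violations of the independence of irrelevant alternatives is a close relative of \eqref{eq:cov}. Theorems \ref{thm:char} and \ref{thm:revealed} use only the mixture. \citet{Saito} axiomatizes mixed logit with no bound on the number of types. For a single rule satisfying the Choice Axiom without positivity, see \citet{CV} and \citet{YB}.

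Regarding two logits, \citet{CKT} prove identification for equal mixing weights. \citet{Tang}, \citet{ZZLL} and \citet{Suleymanov} prove generic identification, the last by a constructive method. \citet[Theorem 2(c)]{ZX} prove exact identification from menus of sizes two to four. All of these papers assume that both components are positive. Proposition \ref{prop:unique} removes this assumption, which shows in particular that a DST cannot be mistaken for a mixture of two logits.

Regarding many types, \citet{ZX} show that menus of at most $2K-1$ options do not identify mixtures of $K$ Luce rules. \citet{Tang} lists mixtures of more than two logits among his open problems. For data on complete rankings, \citet{ZPX} prove that $2K-1$ options are too few and conjecture that $2K$ suffice. Theorem \ref{thm:types} shows that the analogue of this conjecture for choice data is false, and remains false if $2K$ is replaced by any function of $K$. It does not decide the conjecture for rankings.

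Two of our tools are borrowed. Example \ref{ex:six} is a variant of the switching components of discrete tomography \citep{Lorentz,HT}, in which one projection must also preserve first moments. Lemma \ref{lem:poly} is a statement of a type familiar from zonotopal algebra \citep{HR}; we include a short proof.

\section{Conclusion}\label{sec:conclusion}

Dual-system choice can be characterized and identified without assuming that deliberation is free of noise. With heterogeneous intuition and enough options, the deliberate system remains identified, while the intuitive types are identified up to five and no further. The cutoff of five is exact, but we have not found the smallest number of options that identifies $K=3$, $4$ or $5$ types. It lies between $2K$ and $8K^2$. A behavioral characterization for a given number $K\ge3$ of logit types also remains open.

\appendix
\section{Omitted Proofs}

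\subsection{Preliminaries}

The first lemma is known on complete domains. We prove it on ours.

\begin{lemma}\label{lem:CA}
An RCF $\sigma$ on $\D$ satisfies \eqref{eq:CA} if and only if it is a Luce system. A Luce system is determined by its values on binary menus.
\end{lemma}

\begin{proof}
Let $\sigma$ be a Luce system. If $T$ contains a maximal option of $S$, then $\sigma(\cdot,T)$ is $\sigma(\cdot,S)$ conditioned on $T$. Otherwise both sides of \eqref{eq:CA} vanish.

Conversely, assume \eqref{eq:CA}. For distinct options let $x\succsim y$ if $\sigma(x,xy)>0$. For $x,y\in S$, \eqref{eq:CA} gives two facts. If $x\not\succsim y$, then $\sigma(x,S)=0$. If $x\succsim y$ and $\sigma(x,S)=0$, then $\sigma(y,S)=0$. Hence $x\succsim y\succsim z$ and $x\not\succsim z$ would make $\sigma(\cdot,xyz)$ vanish, so $\succsim$ is a weak order. The two facts also show that the support of $\sigma(\cdot,S)$ is the set of maximal options of $S$. In each indifference class fix an option $r$, and put $v(r)=1$ and $v(x)=\sigma(x,xr)/\sigma(r,xr)$. For $x\sim y$, applying \eqref{eq:CA} to $xyr$ shows that the odds of $x$ against $y$ in $xy$ are $v(x)/v(y)$. By \eqref{eq:CA}, the odds are the same in every menu where both are maximal. This construction uses binary menus only.
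\end{proof}

For a Luce system $\sigma$ and a pair $B$, define $o_\sigma(s)=\sigma(s,B)$ for $s\in B$ and $o_\sigma(s)=1/\sigma(B,B\cup s)-1\in[0,\infty]$ for $s\notin B$. This number is infinite if $s$ is ranked above the best options of $B$, zero if it is ranked below them, and otherwise equal to $v(s)$ divided by their total weight. Consequently, for distinct $z,t\notin B$,
\begin{equation}\label{eq:odds}
1/\sigma(B,B\cup zt)-1=o_\sigma(z)+o_\sigma(t).
\end{equation}
If $o_\sigma$ is finite on $X$, then $\sigma(s,S)=o_\sigma(s)/o_\sigma(S)$ for $s\in S$ whenever $o_\sigma(S)>0$.

Given a conflict index $h$, call a menu $S$ \emph{mixed} if $h(\cdot,S)$ is not identically zero.

\begin{lemma}\label{lem:order}
Let $(\alpha,P,Q)$ represent $\rho$, define $h$ by \eqref{eq:h}, and write $x\unrhd y$ if $x=y$ or $h(x,xy)\ge0$. Then $\unrhd$ is a weak order, and $x\unrhd y$ implies $\delta(x,S)\ge\delta(y,S)$ whenever $x,y\in S$. A menu is mixed if and only if it meets at least two indifference classes. If $S$ is mixed and $\emptyset\ne U\subsetneq S$ is an upper set, meaning that $x\unrhd y$ for all $x\in U$ and $y\in S\setminus U$, then $h(U,S)>0$.
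\end{lemma}

\begin{proof}
For distinct $x,y\in S$, the definition of $h$ and \eqref{eq:CA} give
\begin{align*}
\rho(x,S)\rho(y,S)\,[\delta(x,S)-\delta(y,S)]&=\sqrt{\alpha(1-\alpha)}\,[Q(x,S)P(y,S)-Q(y,S)P(x,S)]\\
&=P(xy,S)\,Q(xy,S)\,h(x,xy).
\end{align*}
So $x\unrhd y$ implies $\delta(x,S)\ge\delta(y,S)$. The tilt has mean zero under $\rho(\cdot,S)$, so it is constant on $S$ if and only if $S$ is not mixed. In that case $P=Q=\rho>0$ on $S$, and $P=Q$ on all subsets of $S$ by \eqref{eq:CA}. Thus $S$ is not mixed if and only if all its options are tied. A cycle $x\unrhd y\unrhd z\rhd x$ would make the tilt constant on $xyz$, which is impossible since $z\rhd x$. Finally, if $S$ is mixed and $U$ is an upper set, the tilt is nonconstant and every value on $U$ is at least every value on $S\setminus U$. Its mean on $U$ therefore exceeds its overall mean, which is zero.
\end{proof}

\subsection{Proof of Proposition \ref{prop:unique}}

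Fix a representation. If $P=Q$, then $\rho$ is a Luce rule. Suppose $P\ne Q$, so that some pair is mixed. Enumerate $X$ as $x_1\unrhd\dots\unrhd x_n$ and take $j$ with $x_j\rhd x_{j+1}$.

\step{Step 1: Existence of a pivot.}
Suppose two options $z,t$ follow $x_{j+1}$, or two options $z,t$ precede $x_j$. Then $B=x_jx_{j+1}$ is an upper set, or the complement of one, in each of the mixed menus $B\cup z$, $B\cup t$ and $B\cup zt$. By Lemma \ref{lem:order} and \eqref{eq:cov}, $(x_j,x_{j+1},z,t)$ is a pivot. This argument applies for some $j$ unless $n=4$ and the indifference classes are $x_1x_2$ and $x_3x_4$.

In that remaining case, let $x$ and $y$ lie in different classes. The same reasoning shows that $C(x,xy,xyz)\ne0$ for both choices of $z$. So $C$ is never identically zero when $P\ne Q$. This proves the claim about Luce rules.

\step{Step 2: Uniqueness when there is a pivot.}
Let $(x,y,z,t)$ be a pivot, put $B=xy$, and label the systems so that $h(x,B)>0$. Section \ref{sec:id} shows that $\rho$ determines $\alpha$, $o_P$ and $o_Q$. If $o_P(s)=o_Q(s')=\infty$, then $\rho(B,B\cup\{s,s'\})=0$, contrary to positivity. So one of the two functions is finite, say $o_P$.

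On every menu $S$ with $o_P(S)>0$, the system $P$ is determined, and hence so is $Q$. Now take a pair $ss'$ with $o_P(ss')=0$ and choose $r\in B$ with $o_P(r)>0$. Both systems are determined on $rss'$. There $P$ gives probability zero to $s$ and $s'$, so $Q$ gives them positive probability. By \eqref{eq:CA}, $Q$ is determined on $ss'$, and hence so is $P$. Both systems are thus determined on all pairs, which suffices by Lemma \ref{lem:CA}.

\step{Step 3: Uniqueness when there is no pivot.}
By Step 1, $n=4$ and every representation has two classes of size two. The classes are determined by $\rho$: they are the pairs $xy$ for which $C(x,xy,S)=0$ for all $S\supseteq xy$. Call them $x_1x_2$ and $x_3x_4$.

Since there is no pivot, $h(xy,X)=0$ whenever $x$ and $y$ lie in different classes. Hence $h(x_1,X)=h(x_2,X)=-h(x_3,X)=-h(x_4,X)$, and this number is nonzero because $X$ is mixed. Tied options have equal tilts, so $\rho(x_1,X)=\rho(x_2,X)$ and $\rho(x_3,X)=\rho(x_4,X)$. By \eqref{eq:cov}, $\rho$ is uniform on $x_1x_2$ and on $x_3x_4$. So are $P$ and $Q$, since these pairs are not mixed.

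Each system $\sigma$ is therefore determined by the number $p=\sigma(x_1,x_1x_3)\in[0,1]$, and
\[
\sigma(x_1,x_1x_2x_3)=\frac p{1+p},\qquad \sigma(x_1,x_1x_3x_4)=\frac p{2-p}.
\]
A representation is a two-point distribution of $p$, and $\rho$ determines the expectations of $1$, $p$, $p/(1+p)$ and $p/(2-p)$. These four functions span all functions $f(p)/[(1+p)(2-p)]$ with $f$ a polynomial of degree at most three. The difference of two representations has at most four atoms and integrates every such function to zero. By polynomial interpolation it vanishes. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:char}}

Let $\rho$ be positive, let $h$ be a conflict index satisfying Axiom \ref{ax:sep}, and let $\kappa$ be any real number. Define $\lambda,\alpha,P,Q$ as in the statement of the theorem, and put $E=J-\kappa C$. Then $\rho=(1-\alpha)P+\alpha Q$. Both $P$ and $Q$ sum to one on each menu, but they may for now take negative values. The function $E(A,T,S)$ is additive in $A$ and vanishes at $A=T$.

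Let $R=\rho+rh$ denote either $P$ or $Q$, so that $r\in\{-1/\lambda,\lambda\}$ and $r^2=1+\kappa r$. Expanding and using Axiom \ref{ax:sep}, we get
\begin{equation}\label{eq:R}
R(A,S)-R(A,T)R(T,S)=(1-r^2)C(A,T,S)+rJ(A,T,S)=rE(A,T,S).
\end{equation}
Next, write $h(x,S)$ and $\rho(x,S)$ in terms of $J$ and $C$, and use $PQ=\rho^2(1+\kappa\delta-\delta^2)$. This gives
\begin{equation}\label{eq:tilt}
\rho(x,S)\,[\delta(x,S)-\delta(x,T)]=E(x,T,S)+h(T,S)\,\frac{P(x,T)Q(x,T)}{\rho(x,T)}.
\end{equation}
Finally, let $A\subseteq B\subseteq T\subseteq S$. Evaluate $R(A,S)-R(A,B)R(B,T)R(T,S)$ in two ways by \eqref{eq:R} and divide by $r$:
\[
E(A,T,S)+R(T,S)E(A,B,T)=E(A,B,S)+R(A,B)E(B,T,S).
\]
Averaging and subtracting the versions for $P$ and $Q$ yields
\begin{align}
E(A,T,S)+\rho(T,S)E(A,B,T)&=E(A,B,S)+\rho(A,B)E(B,T,S),\label{eq:I1}\\
h(T,S)E(A,B,T)&=h(A,B)E(B,T,S).\label{eq:I2}
\end{align}

\noindent\textbf{Necessity.}
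Given a representation, define $h$ and $\kappa$ by \eqref{eq:h}. Axiom \ref{ax:sep} is \eqref{eq:cov}. By \eqref{eq:CA} and \eqref{eq:R}, $E=0$, which gives Axiom \ref{ax:skew}. Then \eqref{eq:tilt} gives Axiom \ref{ax:mon}.

\medskip\noindent\textbf{Sufficiency.}
Say that $T$ is \emph{linked} to $S\supseteq T$ if $E(\cdot,T,S)=0$. Say that a triple is \emph{coherent} if each of its pairs is linked to it. Axiom \ref{ax:skew} states that all triples are coherent for some $\kappa$. The next lemma holds for every $\kappa$.

\begin{lemma}\label{lem:link}
Assume Axioms \ref{ax:pos}--\ref{ax:mon}, and let $B\subseteq T\subseteq S\in\D$.
\begin{itemize}
\item[(a)] If $h(T,S)=0$, then $T$ is linked to $S$.
\item[(b)] If $T$ is linked to $S$, then $B$ is linked to $T$ if and only if $B$ is linked to $S$.
\item[(c)] If $T$ is linked to $S$ and $h(T,S)\ne0$, then $B$ is linked to $T$.
\item[(d)] A menu is mixed if and only if it contains a mixed pair.
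\item[(e)] If $T$ is a mixed coherent triple, then it contains at least two mixed pairs, and every $T'$ with $T\subseteq T'\subseteq S$ and $|T'|\le4$ is linked to $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Axiom \ref{ax:mon} and \eqref{eq:tilt}, part (b) from \eqref{eq:I1} and positivity, and part (c) from \eqref{eq:I2}.

For (d), if $S$ is not mixed, Axiom \ref{ax:mon} makes the tilt zero on every subset of $S$. If $S$ is mixed, take $x,y$ with $\delta(x,S)>0>\delta(y,S)$. Were $xy$ not mixed, Axiom \ref{ax:mon} would give $\delta(y,S)\ge0$ or $\delta(x,S)\le0$, according to the sign of $h(xy,S)$.

For (e), suppose two pairs of $T$ are not mixed. On these pairs $P=Q=\rho>0$. By \eqref{eq:R}, $P(\cdot,T)$ and $Q(\cdot,T)$ both have the odds of these pairs. Since both sum to one, they coincide, and $T$ is not mixed. So $T$ contains two mixed pairs $B_1,B_2$. By \eqref{eq:I2}, $E(\cdot,T,S)$ vanishes at $B_1$ and $B_2$. It also vanishes at $T$, so by additivity it is zero. Thus $T$ is linked to every menu containing it.

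Now let $|T'|=4$. The mixed set $T$ is linked to $T'$, and so are $B_1$ and $B_2$ by (b). Applying \eqref{eq:I2} to each of these sets and $T'\subseteq S$ shows that $E(\cdot,T',S)$ vanishes at $B_1$, $B_2$ and $T$. It also vanishes at $T'$, so it is zero.
\end{proof}

Assume now Axioms \ref{ax:pos}--\ref{ax:skew}, with $\kappa$ the constant in Axiom \ref{ax:skew}.

\step{Step 1: Every pair $xy$ is linked to every menu $S\supseteq xy$.}
This is trivial if $S=xy$, and it follows from (a) if $S$ is not mixed. Otherwise we claim that $xy$ lies in a mixed triple $T\subseteq S$. By (d), $S$ contains a mixed pair $ss'$. If $x\notin ss'$, then $xss'$ is a mixed triple, and by (e) one of its mixed pairs contains $x$. In either case $x$ belongs to a mixed pair in $S$. Any triple in $S$ containing this pair and $y$ is mixed, which proves the claim. Now $T$ is linked to $S$ by (e), and $xy$ is linked to $S$ by (b).

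\step{Step 2: $P$ and $Q$ satisfy \eqref{eq:CA}.}
For distinct $x,y\in T\subseteq S$, Step 1 and \eqref{eq:R} give
\[
R(x,S)R(y,T)=R(x,xy)R(y,xy)R(xy,S)R(xy,T)=R(y,S)R(x,T).
\]
The outer terms also agree when $y=x$. Summing over $y\in T$ gives $R(x,S)=R(x,T)R(T,S)$. In particular $E=0$.

\step{Step 3: $P$ and $Q$ are nonnegative.}
If $h(T,S)\ne0$ for some $S\supseteq T$, then \eqref{eq:tilt} and Axiom \ref{ax:mon} give $P(x,T)Q(x,T)\ge0$ for $x\in T$. Since their mixture is positive, $P$ and $Q$ are both nonnegative on $T$.

Consider a pair $xy$. If it is not mixed, then $P=Q=\rho$ on it. If it is mixed, take a triple $S=xyz$, which is also mixed. By the previous paragraph we may assume $h(xy,S)=0$. Then $R(z,S)=\rho(z,S)>0$, $R(xy,S)=\rho(xy,S)>0$, and $h(xz,S)=h(x,S)\ne0$. So $R$ is nonnegative on $xz$, and $R(z,S)=R(z,xz)R(xz,S)$ forces $R(xz,S)>0$. It follows that $R(x,S)\ge0$ and $R(x,xy)=R(x,S)/R(xy,S)\ge0$. The same argument applies to $y$.

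For any menu $S$ and distinct $x,y\in S$, we now have $R(x,S)R(y,S)=R(x,xy)R(y,xy)R(xy,S)^2\ge0$. No two entries of $R(\cdot,S)$ have opposite signs, and they sum to one, so all are nonnegative. By Lemma \ref{lem:CA}, $P$ and $Q$ are Luce systems. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:revealed}}

\noindent\textbf{Part (i).}
By nondegeneracy and Axiom \ref{ax:sep}, every pair is mixed. So is every larger menu, by Lemma \ref{lem:link}(d). Fix a five-option menu $M$. Removing an option with nonzero index twice, we obtain $T\subset S\subset M$ with $|T|=3$, $|S|=4$, $h(S,M)\ne0$ and $h(T,S)\ne0$.

Equation \eqref{eq:I2} with $\kappa=0$ gives $h(S,M)J(x,T,S)=h(x,T)J(T,S,M)$ for all $x\in T$. Hence $J(\cdot,T,S)$ is a multiple of $h(\cdot,T)$, and therefore of $C(\cdot,T,S)$. Choose $\kappa$ so that $T$ is linked to $S$.

We now apply Lemma \ref{lem:link} repeatedly. By (c), $T$ is coherent. By (e), $S$ is linked to $M$. By (c), every nonempty subset of $S$ is linked to $S$, so every triple in $S$ is coherent by (b). Every four-option subset of $M$ contains such a triple and is thus linked to $M$ by (e).

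Take any nonempty $B\subseteq M$. If $h(B,M)=0$, then $B$ is linked to $M$ by (a). Otherwise some $y\in M\setminus B$ has $h(y,M)\ne0$. Then $B$ is linked to $M\setminus y$ by (c), and to $M$ by (b). As all nonempty subsets of $M$ are linked to $M$, all triples in $M$ are coherent by (b).

Thus $J(x,xy,xyz)/C(x,xy,xyz)$ is constant over distinct $x,y,z$ in any five-option menu. Any two such menus are joined by a chain in which consecutive menus share a triple. So the ratio is constant on $X$.

\medskip\noindent\textbf{Part (ii).}
Sufficiency follows from part (i) and Theorem \ref{thm:char}. For necessity, take a representation with index $h$. Every pair is mixed, so the order of Lemma \ref{lem:order} is linear. If $x\rhd y\rhd z$, that lemma gives $h(xy,xyz)>0>h(yz,xyz)$. By \eqref{eq:cov}, $y$ is between $x$ and $z$.

Fix a pair $B=xy$. By nondegeneracy, $o_P(s)\ne o_Q(s)$ for every $s\notin B$. There are at least three such options, so the inequality has the same direction for two of them, $z$ and $t$. By \eqref{eq:odds}, $h(B,B\cup zt)\ne0$. Hence $(x,y,z,t)$ is a pivot. Section \ref{sec:id} shows that $V=h(x,xy)^2>0$ for every pivot extending $(x,y)$, so Axiom \ref{ax:rev} holds.

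Relabeling the systems if necessary, we may assume that the order used to define $h_R$ is that of Lemma \ref{lem:order}. Then $h_R=h$ on pairs. By \eqref{eq:cov}, the bracket in \eqref{eq:hR} equals $h(xy,S)+h(xz,S)-h(yz,S)=2h(x,S)$. So $h_R=h$, and this index satisfies Axioms \ref{ax:sep} and \ref{ax:mon}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:types}}

Part (iii) is Example \ref{ex:six}. Parts (i) and (ii) use three lemmas. A list of vectors in a real vector space $W\ne\{0\}$ is \emph{$d$-thick} in $W$ if every linear hyperplane of $W$ omits at least $d$ members of the list. For $d\ge1$ such a list spans $W$, and deleting one member leaves a $(d-1)$-thick list.

\begin{lemma}\label{lem:thick}
Any list of more than $N(N-1)$ nonzero vectors in $\mathbb{R}^N$ contains a sublist that is $N$-thick in its span.
\end{lemma}

\begin{proof}
Start with $W=\mathbb{R}^N$. As long as some hyperplane of $W$ omits at most $N-1$ of the remaining vectors, replace $W$ by that hyperplane and discard those vectors. Reaching $W=\{0\}$ would discard all vectors in $N$ steps, which is impossible. So the process stops at an $N$-thick list.
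\end{proof}

\begin{lemma}\label{lem:poly}
If a polynomial $f$ on $W$ of degree at most $d$ vanishes at all subset sums of a $d$-thick list, including the empty sum, then $f=0$.
\end{lemma}

\begin{proof}
We use induction on $d$; the case $d=0$ is clear. For a member $\omega$ of the list, $f(\xi+\omega)-f(\xi)$ has degree at most $d-1$ and vanishes at all subset sums of the other members. It is therefore zero. A periodic polynomial in one variable is constant, so $f$ is constant in the direction $\omega$. These directions span $W$, and $f(0)=0$.
\end{proof}

Let $Y$ be a finite set. Call a finitely supported signed measure $\mu$ on $\mathbb{R}^Y$ \emph{invisible} if, for all $T\subseteq Y$ and $\tau\in\mathbb{R}$,
\begin{equation}\label{eq:inv}
\mu\{u:u(T)=\tau\}=0\qquad\text{and}\qquad\int_{\{u:\,u(T)=\tau\}}u(x)\,d\mu(u)=0\quad\text{for all }x\in T.
\end{equation}

\begin{lemma}\label{lem:six}
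A nonzero invisible measure has at least six positive atoms or at least six negative atoms.
\end{lemma}

\begin{proof}
Suppose $\mu\ne0$ is invisible and has at most five atoms of each sign. Its marginals on subsets of $Y$ are invisible and obey the same bound. We may therefore assume that all its marginals on proper subsets vanish. Equivalently, every line parallel to an axis has mass zero. Let $m=|Y|$. Taking $T=Y$ in \eqref{eq:inv} excludes $m\le1$.

\step{Case 1: $m\ge3$.}
A nonzero finitely supported measure on $\mathbb{R}^k$ that gives mass zero to all axis-parallel lines has at least $2^{k-1}$ atoms of each sign. This is clear for $k=1$. It follows in general by induction, because fixing one coordinate cuts the measure into at least two nonzero slices with the same property.

If some coordinate takes three or more values on the support of $\mu$, slicing gives at least $3\cdot2^{m-2}\ge6$ atoms of each sign. So each coordinate takes exactly two values. Every axis-parallel line through an atom contains a second atom, so the support consists of all vertices of a box. Its top vertex is the only maximizer of $u(Y)$, contrary to \eqref{eq:inv}.

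\step{Case 2: $m=2$.}
Write points as $(a,b)$. Call a line $a+b=\tau$ a \emph{level} if it contains an atom. On each level the total mass and the first moment of $a$ vanish, so each level has at least three atoms. There are thus at most three levels. For the level $a+b=\tau_j$, let $f_j(\theta)=\sum\mu\{(a,b)\}e^{i\theta a}$, summed over its atoms. No $f_j$ is identically zero. Since both marginals vanish,
\[
\sum_jf_j(\theta)=0\qquad\text{and}\qquad\sum_je^{-i\theta\tau_j}f_j(\theta)=0\qquad\text{for all }\theta\in\mathbb{R}.
\]
This is impossible with one or two levels. So there are three, and since $\mu$ has at most ten atoms, two of them have exactly three atoms. Label these $1$ and $2$, and put $p=\tau_1-\tau_3$ and $q=\tau_2-\tau_3$. Eliminating $f_3$ gives
\begin{equation}\label{eq:fourier}
(1-e^{-i\theta p})f_1(\theta)=-(1-e^{-i\theta q})f_2(\theta).
\end{equation}

Consider a level with three atoms, at $a_1<a_2<a_3$. Up to a common sign, their masses are $\beta$, $-(\beta+\gamma)$ and $\gamma$, where $\beta,\gamma>0$ and $\beta(a_2-a_1)=\gamma(a_3-a_2)$. Its function $f$ satisfies
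\[
\pm e^{-i\theta a_2}f(\theta)=\beta e^{i\theta(a_1-a_2)}+\gamma e^{i\theta(a_3-a_2)}-(\beta+\gamma).
\]
The right side vanishes at a real $\theta$ only if both exponentials equal one. At such a point its first derivative is zero and its second derivative is negative. Hence all real zeros of $f_1$ and $f_2$ have order exactly two.

The real zeros of odd order of the left side of \eqref{eq:fourier} thus form the set $(2\pi/p)\mathbb{Z}$, and those of the right side form $(2\pi/q)\mathbb{Z}$. So $|p|=|q|$, and $q=-p$ because $\tau_1\ne\tau_2$. It follows that
\[
f_1=e^{i\theta p}f_2\qquad\text{and}\qquad f_3=-(1+e^{i\theta p})f_2 .
\]
Let $\nu$ be the projection of level 2 on the $a$-axis. Replacing $\mu$ by $-\mu$ if needed, $\nu$ has masses $\beta,-(\beta+\gamma),\gamma$ at $a_1,a_2,a_3$. Level 1 projects to a translate of $\nu$, so these two levels have four positive atoms between them. Level 3 has mass $\beta+\gamma-\nu\{a_2-p\}$ at $a=a_2$ and mass $\beta+\gamma-\nu\{a_2+p\}$ at $a=a_2+p$. Both are positive, since no atom of $\nu$ exceeds $\max\{\beta,\gamma\}$. So $\mu$ has six positive atoms, a contradiction.
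\end{proof}

Now suppose that two $K$-type representations, with deliberate parts $(\alpha,\succ)$ and $(\alpha',\succ')$, induce the same $\rho$. List their $N=2K$ weight functions as $w_1,\dots,w_N$. Let $c_i$ be the corresponding coefficients $(1-\alpha)\eta_k$ and $-(1-\alpha')\eta'_k$. Then, for all $x\in S$,
\begin{equation}\label{eq:G}
G(x,S):=\sum_{i=1}^Nc_i\frac{w_i(x)}{w_i(S)}=\alpha'\,\one(x\text{ is $\succ'$-best in }S)-\alpha\,\one(x\text{ is $\succ$-best in }S).
\end{equation}
Put $\omega_x=(w_1(x),\dots,w_N(x))$ and $\omega_U=\sum_{x\in U}\omega_x$.

\medskip\noindent\textbf{Part (i).}
If $\alpha\alpha'=0$, one of the orders is irrelevant and we may take the two to be equal. Suppose the claim fails. If the orders are equal, take any $a\succ b$ and put $g=\alpha'-\alpha$. If they differ, take $a\succ b$ with $b\succ'a$ and put $g=-\alpha$. In both cases $g\ne0$ and
\[
G(a,S)=g\,\one(a\text{ is $\succ$-best in }S)\qquad\text{for all }S\supseteq ab.
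\]
Since $|X|-2\ge8K^2-2>2N(N-1)$, more than $N(N-1)$ options of $X\setminus ab$ lie on the same side of $a$ under $\succ$. By Lemma \ref{lem:thick}, they include a set $Z$ whose vectors are $N$-thick in their span $W$. For $\xi\in W$, let
\[
F(\xi)=\sum_i\frac{c_iw_i(a)}{w_i(ab)+\xi_i},\qquad \Pi(\xi)=\prod_i\big(w_i(ab)+\xi_i\big).
\]
Then $F(\omega_U)=G(a,ab\cup U)$ for $U\subseteq Z$, and $F(0)=g$. Fix $z\in Z$.

If $Z$ lies below $a$, the polynomial $(F-g)\Pi$ has degree at most $N$ and vanishes at every $\omega_U$. By Lemma \ref{lem:poly} it is zero on $W$. But $F(\tau\omega_z)\to0$ as $\tau\to\infty$, so $g=0$.

If $Z$ lies above $a$, the polynomial $F\Pi$ has degree at most $N-1$ and vanishes at $\omega_z+\omega_U$ for all $U\subseteq Z\setminus z$. By Lemma \ref{lem:poly}, applied after translation by $\omega_z$, it is zero on $W$. So $g=F(0)=0$. Both cases contradict $g\ne0$.

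\medskip\noindent\textbf{Part (ii).}
By part (i), $\alpha=\alpha'$ and $G=0$. Suppose the type distributions differ. In \eqref{eq:G}, merge terms with proportional weight functions and delete those with zero coefficient. Write $N\le2K$ for the number that remain, and redefine $\omega_x$ accordingly. The $w_i$ are now pairwise nonproportional, the $c_i$ are nonzero, and at most five $c_i$ have each sign. By Lemma \ref{lem:thick}, there is $Z\subseteq X$ whose vectors are $N$-thick in their span $W$. Put $Y=X\setminus Z$.

\step{Step 1: A rational identity.}
For $T\subseteq Y$ and $x\in T\cup Z$, consider the rational function on $W$ given by
\[
F_{x,T}(\xi)=\sum_{i=1}^N\frac{c_iw_i(x)}{w_i(T)+\xi_i}.
\]
Each denominator is nonconstant on $W$, and the numerator over the common denominator has degree at most $N-1$. If $x\in T$, then $G=0$ makes $F_{x,T}$ vanish at $\omega_U$ for all $U\subseteq Z$. If $x\in Z$, it vanishes at $\omega_x+\omega_U$ for all $U\subseteq Z\setminus x$. In both cases Lemma \ref{lem:poly} gives $F_{x,T}=0$.

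\step{Step 2: An invisible measure.}
Let $I$ be the set of indices $i$ for which $w_i$ is proportional to $w_1$ on $Z$. For $i\in I$, let $u_i$ be the multiple of $w_i$ that equals $w_1$ on $Z$. The $i$th term of $F_{x,T}$ is then $c_iu_i(x)/(u_i(T)+\xi_1)$. For $i\notin I$, the form $\xi_i$ is not proportional to $\xi_1$ on $W$.

Reciprocals of pairwise nonproportional, nonconstant affine functions are linearly independent, as one sees by clearing denominators and restricting to the zero set of one of them. Collecting the terms of $F_{x,T}$ with denominator proportional to $\tau+\xi_1$, we therefore obtain
\[
\sum_{i\in I:\ u_i(T)=\tau}c_i\,u_i(x)=0\qquad\text{for all }T\subseteq Y,\ x\in T\cup Z,\ \tau\in\mathbb{R}.
\]
The $u_i$ are distinct and agree on $Z$, so their restrictions to $Y$ are distinct. Let $\mu$ place mass $c_i$ on the restriction of $u_i$, for each $i\in I$. Then $\mu\ne0$. Taking $x\in Z$ above gives the first condition in \eqref{eq:inv}, and taking $x\in T$ gives the second. So $\mu$ is invisible and has at most five atoms of each sign, which contradicts Lemma \ref{lem:six}. \hfill$\square$

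\end{document}
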